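\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{thmA}{Theorem}
\renewcommand{\thethmA}{\Alph{thmA}}
\newtheorem{lm}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbf Z}
\newcommand{\Q}{\mathbf Q}
\newcommand{\C}{\mathbf C}
\newcommand{\A}{\mathbf A}
\newcommand{\Zb}{\overline{\Z}_p}
\newcommand{\Fb}{\overline{\mathbf F}_p}
\newcommand{\fC}{\mathfrak C}
\newcommand{\fd}{\mathfrak d}
\newcommand{\fl}{\mathfrak l}
\newcommand{\fm}{\mathfrak m}
\newcommand{\cG}{\mathcal G}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\cW}{\mathcal W}
\newcommand{\bx}{\mathbf x}
\newcommand{\one}{\mathbf 1}
\newcommand{\Nm}{\mathrm N}
\newcommand{\Sg}{\varSigma}
\newcommand{\vt}{\vartheta}
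\newcommand{\vs}{\varsigma}
\newcommand{\mx}[4]{\left(\begin{smallmatrix}#1&#2\\#3&#4\end{smallmatrix}\right)}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Frac}{Frac}
\DeclareMathOperator{\diag}{diag}

\title[The anticyclotomic $\mu$-invariant formula]
{A short proof of the anticyclotomic $\mu$-invariant formula for CM fields}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{11F67, 11R23}

\begin{document}

\begin{abstract}
We give a short proof of Hsieh's formula for the $\mu$-invariant of the
anticyclotomic Katz $p$-adic $L$-function of a self-dual Hecke character of a
CM field. Hida's linear independence of modular forms modulo $p$ is deduced
from Goursat's lemma and Zarhin's isogeny theorem, without Chai's rigidity
theory. The local calculations are reduced to Fourier inversion and Tate's
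functional equation. The same formula is obtained for characters that are not
residually self-dual.
\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

This article gives a short proof of Hsieh's formula \cite{Hs1} for the
$\mu$-invariant of anticyclotomic Katz $p$-adic $L$-functions. We first
introduce the objects in the formula. Let $p$ be an odd prime and $F$ a totally
real field of degree $d$ and discriminant $D_F$. Let $K/F$ be a totally
imaginary quadratic extension, with conjugation $c$ and quadratic character
$\eta$. We identify $\C$ with $\C_p$ and normalize the valuation $v_p$ by
$v_p(p)=1$. Let $\Sg$ be a $p$-ordinary CM type of $K$: the set $\Sg_p$ of
$p$-adic places induced by $\Sg$ is disjoint from its conjugate. In particular,
all primes of $F$ above $p$ split in $K$.

Let $\chi$ be a Hecke character of $K$ with $\chi_\infty(z)=z^{k\Sg}$, where
$k\geq1$. Write its prime-to-$p$ conductor as $\fC=\fC^+\fC^-$, with the split
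primes in $\fC^+$ and the others in $\fC^-$. The work of Katz \cite{Ka1} and
Hida--Tilouine \cite{HT} attaches to $\chi$ a measure $\cL^-_{\chi,\Sg}$ on the
Galois group $\Gamma^-$ of the anticyclotomic $\Z_p^d$-extension of $K$. It
interpolates the values $L(0,\chi\nu)$ for the finite order characters $\nu$ of
$\Gamma^-$; see \eqref{E:interp}. Put
\[
\mu^-_{\chi,\Sg}=\inf_{V\subset\Gamma^-\text{ compact open}}
v_p\bigl(\cL^-_{\chi,\Sg}(V)\bigr),\qquad
\mu_p(\chi_v)=\inf_{z\in K_v^\times}v_p(\chi_v(z)-1).
\]
Let $\chi_0=\chi|_{\A_F^\times}\cdot|\cdot|_{\A_F}^{-1}$. One calls $\chi$
\emph{self-dual} if $\chi_0=\eta$, and \emph{residually self-dual} if the
$p$-adic avatar of $\chi_0$ has the same reduction as $\eta$.

\begin{thmA}[Hsieh]\label{T:A}
Assume $p\nmid D_F$. If $\chi$ is self-dual and
$\chi^*=\chi|\cdot|_{\A_K}^{-1/2}$ has root number $W(\chi^*)=1$, then
\[\mu^-_{\chi,\Sg}=\sum_{v\mid\fC^-}\mu_p(\chi_v).\]
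\end{thmA}

A few more lines give the following companion. The case in which the sum is
zero is the second theorem of \cite{Hs1}.

\begin{thmA}\label{T:B}
Assume $p\nmid D_F$. The same formula holds if $\chi$ is not residually
self-dual.
\end{thmA}

The formula for $F=\Q$ and self-dual $\chi$ is due to Finis \cite{Fi}. Hida
\cite{Hi2} treated general CM fields with $\fC^-=(1)$, by a modular version of
Sinnott's method \cite{Si}. Hsieh's proof extends Hida's and has three parts.
First, the measure is written in terms of Serre--Tate expansions of toric
Eisenstein series. Second, Hida's linear independence theorem shows that these
expansions do not cancel modulo $p$. This is the deepest part: its proof in
\cite{Hi2} determines Hecke-stable subvarieties of products of Hilbert modular
varieties by means of Chai's rigidity theory. Third, the Fourier coefficients
are analysed with the local formulas of \cite{Hs2} and the theta dichotomy of
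Harris--Kudla--Sweet \cite{HKS}. He \cite{He} has extended this local analysis
in his work on twists of $\ell$-power conductor. Another route to the
$\mu$-invariant, through the Waldspurger formula, Ratner's theorem and a
comparison of periods, appears in \cite{BHKO} and \cite{BHTY}.

We keep the plan of Hida and Hsieh, and we use Hsieh's Eisenstein series. All
three parts are proved here, and the last two are proved differently.

For linear independence we classify no subvarieties. We consider the space of
all relations $\sum_{i=1}^r f_i(t^{u_i})=0$ and its stabilizer in
$\SL_2(\Q_\ell)^r$, for one auxiliary prime $\ell$. The stabilizer contains an
$\ell$-adic monodromy group, which is open by Goursat's lemma and Zarhin's
theorem. It also contains a hyperbolic element coming from complex
multiplication. It is therefore the whole group, and the $f_i$ are constant.
Zarhin's theorem already enters Hida's proof. Its combination with Goursat's
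lemma was used by Edixhoven and Richard \cite[\S5]{ER} for curves in a product
of two modular curves, and the reduction from $r$ factors to two goes back to
Ribet \cite{Ri}. See also \cite{Ji} for monodromy methods in related questions.

For the Fourier coefficients we evaluate no partial Gauss sums. Their least
valuation follows from Fourier inversion, which \cite{Hs1} uses over the
residue field; applying it to a difference of translates treats all conductors
at once. The dichotomy for their support follows from Tate's functional
equation, because a partial Fourier transform turns the symplectic Fourier
transform into the exchange of two variables.

The notation is fixed in \S\ref{S:1}, and \S\ref{S:2} states the standard facts
on Hilbert modular forms that we quote. In \S\ref{S:3} we express the measure
by Eisenstein series and find the least valuations of their local
coefficients. Linear independence is proved in \S\ref{S:4}, and the two
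theorems in \S\ref{S:5}.

\section{Notation and definitions}\label{S:1}

\subsection{}\label{S:units}
We assume $p\nmid D_F$ from now on. Let $O$ and $R$ be the rings of integers of
$F$ and $K$, let $\fd$ be the different of $F$, and let $F_+$ be the set of
totally positive elements. We write $\A_f$ and $\A_{K,f}$ for the finite adeles
of $F$ and $K$. A superscript $(p)$ omits the places above $p$, and a subscript
$p$ denotes the product over them. The groups $U_n=1+p^nO_p$, $n\geq1$, are
torsion-free, since $p$ is odd and unramified.

Let $\Zb$ be the valuation ring of $\C_p$, with maximal ideal $\fm$ and residue
field $\Fb$. A complex number is called \emph{integral}, or a \emph{unit}, if
it lies in $\Zb$, or in $\Zb^\times$.

Let $\psi$ be the character of $\A_F/F$ with
$\psi_\infty(x)=e^{2\pi i\Tr x}$. Additive Haar measures are self-dual, and
multiplicative ones at finite places give volume one to $O_v^\times$ and
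$R_v^\times$. At a finite place $v\nmid p$, the values of $\chi_v$ and the
volumes of compact open subgroups of $F_v$ are units. Hence the Fourier
transform on $F_v$ and its inverse preserve integral Schwartz functions.
Moreover, $\psi_v(x)-1$ is either zero or a unit.

\subsection{}
As in the construction of the Katz measure, fix $\vt\in K$ prime to $p$ with
$\vt^c=-\vt$ and $\operatorname{Im}\sigma(\vt)>0$ for $\sigma\in\Sg$. We
identify $m\vt+n\in K$ with the row vector $(m,n)\in F^2$. Multiplication then
embeds $K^\times$ in $\GL_2(F)$, acting on the right, and the determinant is
the norm.

Let $S$ be the set of places of $F$ below the prime factors of $p\fC^+$. For
$v\in S$ write $v=w\bar w$. Here $w\in\Sg_p$ if $v\mid p$, and otherwise $w$ is
the prime chosen in the construction of the measure. An element $z\in K_v$ has
components $z_w,z_{\bar w}\in F_v$. Define $\vs_v\in\SL_2(F_v)$ by
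\begin{equation}\label{E:vs}
z\vs_v=\bigl(-z_{\bar w}/2\vt_w,\ z_w\bigr),
\end{equation}
and put $\vs=(\vs_v)_{v\mid p}\in\SL_2(O_p)$. For $z\in K_p$ let
$z'=(z_w)_{v\mid p}$ and $z''=(z_{\bar w})_{v\mid p}$, both in $F_p$. If $z$ is
invertible, we write $z^{1-c}=z'/z''\in F_p^\times$.

\subsection{}
The group $\Gamma^-$ is the maximal $\Z_p$-free quotient of the ray class group
of $K$ modulo $\fC p^\infty$ on which $\A_f^\times$ has trivial image. The
measure $\cL^-_{\chi,\Sg}$ is characterized by the following formula
(\cite{Ka1}, \cite{HT}, in the normalization of the introduction of
\cite{Hs1}). If $\nu$ is a finite order character of $\Gamma^-$ and
$\lambda=\chi\nu$, then
\begin{equation}\label{E:interp}
\int_{\Gamma^-}\nu\,d\cL^-_{\chi,\Sg}
=u_0\,\frac{\Gamma(k)^d}{\Omega_\infty^{k\Sg}}\,L^S(0,\lambda)
\prod_{v\in S}\frac{\lambda_w(2\vt_w)}{\gamma(0,\lambda_w,\psi_v)}.
\end{equation}
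Here $\Omega_\infty$ and $\Omega_p$ are the CM periods,
$u_0=\Omega_p^{k\Sg}[R^\times:O^\times]|D_F|^{-1/2}$ is a unit, and
\[
\gamma(s,\lambda_w,\psi_v)
=\epsilon(s,\lambda_w,\psi_v)L(1-s,\lambda_w^{-1})/L(s,\lambda_w).
\]
The function $L^S$ omits the Euler factors above $S$.\footnote{If $\chi$ is not
self-dual, a prime $\bar w$ above $S$ may not divide $p\fC$. Keeping or
omitting its Euler factor does not affect the $\mu$-invariant: the two measures
differ by $1-\chi(\varpi_{\bar w})[\varpi_{\bar w}]$, and
$[\varpi_{\bar w}]\neq1$ in $\Gamma^-$ by \eqref{E:J}.}

\section{Hilbert modular forms and CM points}\label{S:2}

The statements (H1)--(H5) below are quoted from the foundations of the theory.

\subsection{Igusa schemes}
Let $n\geq1$, and let $N$ be an ideal of $O$ prime to $p$ and divisible by an
integer $\geq3$. Let $I_{N,n}$ be the moduli scheme over $\Zb$ of
$d$-dimensional abelian schemes $A$ with real multiplication by $O$, an
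$O$-linear principal polarization, a symplectic level $N$ structure modelled on
the lattice $O\oplus\fd^{-1}$, and an $O$-linear embedding
$j\colon\fd^{-1}\otimes\mu_{p^n}\hookrightarrow A$.

Let $X^+$ be the product of $d$ upper half planes. A pair
$(\tau,g)\in X^+\times\SL_2(\A_f)$ gives the complex point
\[
\C^d\big/\{m\tau+m' : (m,m')\in F^2,\
(m,m')g\in(O\oplus\fd^{-1})\otimes\widehat\Z\}.
\]
Its level structures are transported by $g^{-1}$, and $j$ comes from the second
coordinate.

\smallskip\noindent
\textbf{(H1) Irreducibility} (\cite{Ra}, \cite[Thm.~4.5]{DR},
\cite[Ch.~4]{Hi1}). The schemes $I_{N,n}$ are smooth. Their special fibres
$X_{N,n}$ are irreducible and form a tower of finite \'etale coverings. The
group $\SL_2(\A_f^{(p)})$ acts on the tower $(I_{N,n})$ through the level
structures, abelian schemes being taken up to prime-to-$p$ isogeny. On complex
points this action is right translation.

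\smallskip
A \emph{modular form} of weight $k$ is a function $f(\tau,g)$ on
$X^+\times\SL_2(\A_f)$, holomorphic in $\tau$ and at the cusps, such that
\[
f(\gamma\tau,\gamma g)=\Nm(\gamma_{21}\tau+\gamma_{22})^kf(\tau,g)
\qquad(\gamma\in\SL_2(F)).
\]
We require right invariance under an open subgroup containing
$\mx1{O_p}01$. Then $f(\tau,1)=\sum_\beta a_\beta(f)q^\beta$, where
$q^\beta=e^{2\pi i\Tr\beta\tau}$ and $\beta\in F\cap O_p$. We call $f$
\emph{integral} if all $a_\beta(f)$ are integral. For
$h\in\SL_2(\A_f^{(p)})$ put $(hf)(\tau,g)=f(\tau,gh)$. A \emph{$p$-adic modular
function} is a function on the $p$-adic completion of the tower.

\smallskip\noindent
\textbf{(H2) The $q$-expansion principle} (\cite[\S\S1.2, 1.7, 1.9,
1.10]{Ka1}, \cite[Thm.~6.7]{Ra}). An integral modular form is a geometric
modular form over $\Zb$. Evaluation at the differential defined by $j$ makes it
a $p$-adic modular function with the same $q$-expansion. Its reduction $\bar f$
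is a regular function on some $X_{N,n}$, and $\bar f=0$ exactly when all
$a_\beta(f)$ lie in $\fm$. A $p$-adic modular function is divisible by an
element of $\Zb$ if and only if its $q$-expansion is.

\subsection{The CM point and $t$-expansions}
The point $(\vt,\vs)$ gives an abelian variety of CM type $(K,\Sg)$ whose
lattice equals $R_p$ at $p$. It has good ordinary reduction $A_0$. By
\eqref{E:vs}, the image of $j$ is the $\Sg_p$-part of the torsion, which is the
multiplicative part. We obtain a $\Zb$-point $\bx$ of the tower, and it is the
canonical lift of its reduction. The $O$-linear endomorphisms of
$A_0[p^\infty]$ form the ring $O_p\times O_p$, so a comparison of ranks gives
\begin{equation}\label{E:End}
\End_O(A_0)\otimes\Q=K.
\end{equation}

\smallskip\noindent
\textbf{(H3) Periods} (\cite[\S5.1]{Ka1}). For integral $f$ of weight $k$ we
have $f(\bx)=\Omega f(\vt,\vs)$, where the constant $\Omega$ is a unit multiple
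of $(2\pi i/\Omega_\infty)^{k\Sg}$.

\smallskip\noindent
\textbf{(H4) Serre--Tate coordinates} (\cite[Thm.~2.1]{Ka2}). The formal
completion of each $I_{N,n}$ along $\bx$ is the formal torus
$\Hom(O_p,\widehat{\mathbb G}_m)$, with origin $\bx$. We write $t^y$ for the
value of a point $t$ at $y\in O_p$, and $t^u$ also for the point
$y\mapsto t^{uy}$. An element $\alpha\in\End_O(A_0)$ lifts to a homomorphism
from the deformation with coordinate $t_1$ to the one with coordinate $t_2$ if
and only if $t_1^{\alpha'}=t_2^{\alpha''}$.

\smallskip
Thus a $p$-adic modular function $f$ has a $t$-expansion
$f(t)=\int_{O_p}t^y\,dm_f(y)$, where $m_f$ is a $\Zb$-valued measure on $O_p$
of total mass $f(\bx)$.

\smallskip\noindent
\textbf{(H5) Differential operators} (\cite[(2.6.25), (2.6.27)]{Ka1},
\cite[Thm.~4.3.1]{Ka2}). There are derivations $\theta_\sigma$ of the ring of
$p$-adic modular functions, one for each embedding $\sigma$ of $F$. They act on
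$q$-expansions by $q^\beta\mapsto\sigma(\beta)q^\beta$. With $t$ normalized by
$j$ and the polarization, they act on $t$-expansions by
$t^y\mapsto\sigma(y)t^y$.

\begin{lm}\label{L:twist}
Let $\xi\colon O_p\to\Zb$ be locally constant. If $f$ and $f^\xi$ are integral
modular forms with $a_\beta(f^\xi)=\xi(\beta)a_\beta(f)$ for all $\beta$, then
$m_{f^\xi}=\xi\cdot m_f$.
\end{lm}

\begin{proof}
By Mahler's theorem, $\xi$ is a uniform limit of polynomials $Q_e$ in the
functions $\sigma(y)$. By (H5) and (H2), $Q_e(\theta)f$ tends to $f^\xi$. Its
measure is $Q_e\cdot m_f$, which tends to $\xi\cdot m_f$.
\end{proof}

\section{The Eisenstein measure}\label{S:3}

\subsection{The local sections}
Let $v$ be a finite place. A \emph{section} is a locally constant function
$\phi$ on $F_v^2\smallsetminus\{0\}$ with
$\phi(xz)=\chi_v(x)^{-1}|x|^{-2s}\phi(z)$ for $x\in F_v^\times$. Put
\[
W_\beta(\phi,g)=\int_{F_v}\phi((1,y)g)\psi_v(-\beta y)\,dy
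\qquad(g\in\GL_2(F_v)).
\]
For $\beta\neq0$ the integrals over large balls are all equal. We use this as
the definition; it agrees with analytic continuation in $s$.

For a Schwartz function $\Phi$ on $F_v^2$ put $(g\Phi)(z)=\Phi(zg)$ and
\[
P\Phi(x,y)=\int_{F_v}\Phi(x,y_1)\psi_v(-yy_1)\,dy_1,\qquad
\phi_{\Phi,s}(z)=\int_{F_v^\times}\Phi(xz)\chi_v(x)|x|^{2s}d^\times x .
\]
Exchanging the two integrations gives
\begin{equation}\label{E:God}
W_\beta(\phi_{\Phi,s},g)
=\int_{F_v^\times}P(g\Phi)(x,\beta/x)\,\chi_0(x)|x|^{2s}d^\times x .
\end{equation}

We use the following sections $\phi_{v,s}$. They are those of \cite{Hs1}, and
the choice at $S$ goes back to Katz.
\begin{itemize}
\item If $v$ is non-split,
$\phi_{v,s}(z)=L(s,\chi_v)\chi_v(z)^{-1}|z|_{K_v}^{-s}$. When $v$ is inert and
$\chi_v$ is unramified, this is $\phi_{\Phi,s}$ for $\Phi=\one_{R_v}$.
\item If $v$ is split, $\phi_{v,s}=\phi_{\Phi_v,s}$. Here $\Phi_v=\one_{R_v}$
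for $v\notin S$, and for $v\in S$ the function $\Phi_v$ is defined by
\begin{equation}\label{E:Phi}
P(\vs_v^{-1}\Phi_v)(x,y)
=\chi_{\bar w}^{-1}(x)\chi_w(y)\one_{O_v^\times}(x)\one_{O_v^\times}(y).
\end{equation}
\end{itemize}
For a locally constant $\xi\colon O_p\to\Zb$, define $\Phi_p^\xi$ on $F_p^2$ by
taking the product of \eqref{E:Phi} over $v\mid p$ and multiplying the right
side by $\xi(xy)$. By \eqref{E:vs}, $\vs_v^{-1}u\vs_v=\diag(u_{\bar w},u_w)$.
Hence, for $u\in R_v^\times$ with $v\nmid p$ split, and for $u\in R_p^\times$,
respectively,
\begin{equation}\label{E:equiv}
u\Phi_v=\chi_v(u)^{-1}\Phi_v,\qquad
u\Phi_p^\xi=\chi_p(u)^{-1}\Phi_p^{\xi(\,\cdot\,/u^{1-c})}.
\end{equation}

\subsection{The local Whittaker integrals}
Let $v\nmid p$, and put $\cW_v(g)=W_1(\phi_{v,0},g)$. A change of variable gives
\begin{equation}\label{E:beta}
W_\beta(\phi_{v,0},g)=\chi_{0,v}(\beta)\,\cW_v(\diag(\beta,1)g).
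\end{equation}
If $v$ is non-split, then $K_v^\times$ acts transitively on the non-zero
vectors. So every $g$ can be written $g=\mx\beta b01a$ with $a\in K_v^\times$,
and then
\begin{equation}\label{E:A}
\cW_v(g)=\frac{\psi_v(b)}{\chi_v(a)\chi_{0,v}(\beta)}\,L(0,\chi_v)A_\beta,
\qquad A_\beta=\int_{F_v}\chi_v^{-1}(\vt+x)\psi_v(-\beta x)\,dx .
\end{equation}

\begin{lm}\label{L:val}
Let $v\nmid p$. The minimum of $v_p(\cW_v(g))$ over $g\in\GL_2(F_v)$ exists. It
equals $\mu_p(\chi_v)$ if $v\mid\fC^-$, and $0$ otherwise. For almost all $v$,
\begin{equation}\label{E:unr}
\cW_v(1)=1,\qquad \cW_v(\diag(\varpi_v,1))=1+\chi_0(\varpi_v)^{-1}.
\end{equation}
\end{lm}

\begin{proof}
For almost all $v$ we have $R_v=O_v^2$ and $P\one_{R_v}=\one_{R_v}$, so
\eqref{E:unr} follows from \eqref{E:God}.

Let $v$ be split. The integrand of \eqref{E:God} at $s=0$ is integral by
\S\ref{S:units}, and $O_v^\times$-invariant by \eqref{E:equiv}. Thus $\cW_v(g)$
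is a finite sum of integral terms. It is a unit for $g=\vs_v^{-1}$ if $v\in S$,
and for any $g$ with $g\Phi_v=\one_{O_v\times\fd_v^{-1}}$ if $v\notin S$.

Let $v$ be non-split. For $y\in F_v$, the function
\[D_y(x)=\chi_v^{-1}(\vt+x+y)-\chi_v^{-1}(\vt+x)\]
vanishes for large $|x|$, so it is a Schwartz function. Its Fourier transform at
$\beta\neq0$ is $(\psi_v(\beta y)-1)A_\beta$. By \S\ref{S:units}, a Schwartz
function and its Fourier transform have the same least valuation. The point
$\beta=0$ may be ignored, by local constancy. Therefore
\[
\min_{\beta\neq0}v_p\bigl((\psi_v(\beta y)-1)A_\beta\bigr)
=\min_{x}v_p\Bigl(\chi_v\Bigl(\frac{\vt+x}{\vt+x+y}\Bigr)-1\Bigr).
\]
Now let $y$ vary. For each $\beta\neq0$, some $\psi_v(\beta y)-1$ is a unit. On
the right, every $z=m\vt+n$ with $m\neq0$ occurs as an argument of $\chi_v$:
choose $x+y$ so that $m(x+y)+n=1$. These $z$ are dense in $K_v^\times$. The
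infimum defining $\mu_p(\chi_v)$ is attained, since $\chi_v(K_v^\times)$ is
finitely generated. We conclude that
\[\min_{\beta\neq0}v_p(A_\beta)=\mu_p(\chi_v).\]
Finally, $L(0,\chi_v)=1$ if $\chi_v$ is ramified, and
$v_p(L(0,\chi_v))=-\mu_p(\chi_v)$ if it is not. The lemma follows from
\eqref{E:A}.
\end{proof}

\subsection{Eisenstein series}
Let $\phi^\xi_s=\phi_{\Phi_p^\xi,s}\prod_{v\nmid p}\phi_{v,s}$. For
$g\in\GL_2(\A_f)$ and $\operatorname{Re}s$ large, put
\[
E^\xi(\tau,g,s)=C\sum_{(m,n)\in(F^2\smallsetminus0)/F^\times}
\frac{\phi_s^\xi((m,n)g)}{\Nm(m\tau+n)^k\,|\Nm(m\tau+n)|^{2s}},
\qquad C=\frac{\Gamma(k)^d}{(-2\pi i)^{kd}}.
\]
For $a\in(\A_{K,f}^{(p)})^\times$ and $g\in\SL_2(\A_f)$, define by analytic
continuation
\[f_a^\xi(\tau,g)=\chi(a)E^\xi(\tau,g\vs^{-1}a,0).\]
We write $f_a$ when $\xi=1$.

\begin{prop}\label{P:q}
The function $f_a^\xi$ is an integral modular form of weight $k$. For
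$h\in\SL_2(\A_f^{(p)})$, the $q$-expansion of $hf^\xi_a$ is supported on
$F_+\cap O_p^\times$, where
\begin{equation}\label{E:q}
a_\beta(hf_a^\xi)=u(a,\beta)\,\xi(\beta)
\prod_{v\nmid p}\cW_v(\diag(\beta,1)h_va_v).
\end{equation}
Here $u(a,\beta)$ is a unit independent of $\xi$ and $h$.
\end{prop}

\begin{proof}
This is Hecke's classical computation (compare \cite[\S3.2]{Ka1}). Consider
$E^\xi(\tau,h\vs^{-1}a,s)$. The term $(m,n)=(0,1)$ vanishes because
\eqref{E:Phi} vanishes at $x=0$. Apply Poisson summation to the remaining terms
$(1,n)$, $n\in F$. The term of index $\beta\in F$ is a product of local
integrals.

By \eqref{E:God} and \eqref{E:Phi}, the factor at $p$ is
$\xi(\beta)\one_{O_p^\times}(\beta)\prod_{w\in\Sg_p}\chi_w(\beta)$. In
particular, the term $\beta=0$ vanishes for all $s$. The factor at $v\nmid p$ is
$W_\beta(\phi_{v,s},h_va_v)$. For $\beta\neq0$ the archimedean integral is
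entire in $s$ and decays exponentially in $\beta$. Multiplied by $C$, its value
at $s=0$ is $\Nm(\beta)^{k-1}q^\beta$ if $\beta\in F_+$, and zero otherwise.

This gives the continuation to $s=0$ and holomorphy in $\tau$, and with
\eqref{E:beta} it gives \eqref{E:q}. A general $g\in\SL_2(\A_f)$ reduces to the
case $g_p=1$ by automorphy, since $\SL_2(F)$ is dense in $\SL_2(F_p)$. The
function $\vs^{-1}\Phi_p^\xi$ is fixed by $\mx1b01$ for $b\in O_p$, because this
matrix multiplies its partial Fourier transform by $\psi_p(bxy)=1$. Integrality
follows from Lemma~\ref{L:val}.
\end{proof}

\subsection{The $p$-adic $L$-function}
Let $H\subset(\A_{K,f}^{(p)})^\times$ be the group of ideles lying in
$R_v^\times$ at every split $v$. Using $z\mapsto z^{1-c}$ at $p$, we have
\[Y:=\A_{K,f}^\times/\A_f^\times H=J\times F_p^\times,\]
where $J$ is the free abelian group on the split places $v\nmid p$. The group
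$K^\times/F^\times$ embeds in $Y$ and meets $J$ trivially. It also meets $U_1$
trivially. Indeed, if $\alpha\in K^\times$ maps into $U_1$, then
$\alpha/\alpha^c$ has absolute value one at every place. It is then a root of
unity in $U_1$, and so equals $1$.

Put $\cG=Y/K^\times$. It contains $U_1$ as an open subgroup of finite index. It
is the quotient, by a finite subgroup, of the ray class group modulo
$\fC p^\infty$ divided by the image of $\A_f^\times$. Hence
$\Gamma^-=\cG/\Delta$, where $\Delta$ is the finite torsion subgroup of $\cG$.
Let $\pi\colon\cG\to\Gamma^-$ be the projection. As $J$ and $U_1$ are
torsion-free,
\begin{equation}\label{E:J}
J\cap\Delta=U_1\cap\Delta=1\quad\text{in }\cG .
\end{equation}
By weak approximation, every element of $\cG$ has the form $ay$ with
$a\in(\A_{K,f}^{(p)})^\times$ and $y\in O_p^\times$.

\begin{prop}\label{P:measure}
There is a measure $\cM$ on $\cG$ such that $\cM(ayU_n)=m_{f_a}(yU_n)$ for all
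such $a,y$ and all $n\geq1$. The measure $\pi_*\cM$ is a unit multiple of a
translate of $\cL^-_{\chi,\Sg}$.
\end{prop}

\begin{proof}
For $b\in\A_{K,f}^\times$ put $G_n(b,s)=\chi(b)|b|^s\phi_s^{\one_{U_n}}(b)$. By
\eqref{E:equiv} and the definition of the sections, this is a function on
$Y/U_n$. The finite idele of $z\in K^\times$ satisfies $\chi(z)=z^{-k\Sg}$ and
$|z|=|z^\Sg|^{-2}$. Therefore
\begin{equation}\label{E:CM}
\chi(b)|b|^sE^{\one_{U_n}}(\vt,b,s)=C\sum_{z\in K^\times/F^\times}G_n(zb,s),
\end{equation}
and this depends only on the class of $b$ in $\cG/U_n$. Take $b=au$, with
$u\in R_p^\times$ and $u^{1-c}=y$. By \eqref{E:equiv}, (H3) and
Lemma~\ref{L:twist}, the value of \eqref{E:CM} at $s=0$ is
\[f_a^{\one_{yU_n}}(\vt,\vs)=\Omega^{-1}m_{f_a}(yU_n).\]
So $\cM$ is well defined. It is additive because the $m_{f_a}$ are, and $U_1$
embeds in $\cG$.

Let $\nu$ be a character of $\Gamma^-$ trivial on $U_n$, and let
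$\lambda=\chi\nu$. Since $K^\times/F^\times$ acts freely on $Y/U_n$,
\[
\int_\cG\nu\,d\cM=\Omega C\sum_{b\in Y/U_n}\nu(b)G_n(b,s)\Big|_{s=0}.
\]
The sum is an Euler product. A non-split place contributes the single term
$L(s,\chi_v)=L(s,\lambda_v)$. A split place $v\nmid p$ contributes the Tate
integral $\int_{K_v^\times}\Phi_v(z)\lambda_v(z)|z|^sd^\times z$, which is
$L(s,\lambda_v)$ if $v\notin S$.

At $p$, sum first over $O_p^\times/U_n$. By \eqref{E:equiv} this replaces
$\one_{U_n}$ by $\xi=\nu|_{O_p^\times}$. As $\nu_{\bar w}=\nu_w^{-1}$, the
effect is to replace $\chi$ by $\lambda$ in \eqref{E:Phi}. At the other places
of $S$ the character $\nu$ is unramified. Thus every $v\in S$ contributes the
Tate integral of the function \eqref{E:Phi} formed with $\lambda$. By
\eqref{E:vs}, this is a product of an integral at $\bar w$ and an integral at
$w$. At $s=0$ the first is $\lambda_{\bar w}(-2\vt_w)$. The second is
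$\lambda_w(-1)/\gamma(0,\lambda_w,\psi_v)$, by Tate's local functional equation.

Comparison with \eqref{E:interp} gives
\[\int_\cG\nu\,d\cM=u_1\,\chi(b_0)\nu(b_0)\int_{\Gamma^-}\nu\,d\cL^-_{\chi,\Sg}.\]
Here $u_1$ is a unit independent of $\nu$, and $b_0$ is the idele with
components $(-2\vt_w)^{-1}$ at $w$ and $-2\vt_w$ at $\bar w$, for $v\in S$. As
$\vt$ is prime to $p$, the number $\chi(b_0)$ is a unit.
\end{proof}

\section{Hida's theorem on linear independence}\label{S:4}

\subsection{}
We use Zarhin's theorem in the following form (\cite[Thm.~1.4]{Za},
\cite[Ch.~XII, Thm.~2.5]{MB}). \emph{If $A$ and $B$ are abelian varieties over a
finitely generated field $L_0$ of characteristic $p$, and $\ell\neq p$, then}
\begin{equation}\label{E:Zarhin}
\Hom(A,B)\otimes\Q_\ell=\Hom_{G_{L_0}}(V_\ell A,V_\ell B),
\end{equation}
\emph{where $G_{L_0}$ is the absolute Galois group.}

\begin{thm}[Hida]\label{T:indep}
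Let $u_1,\dots,u_r\in O_p^\times$. Assume that no ratio $u_i/u_j$ with $i\neq j$
has the form $\alpha^{1-c}$ with $\alpha\in K^\times$. If $f_1,\dots,f_r$ are
integral modular forms and $\sum_i\bar f_i(t^{u_i})=0$, then
$a_\beta(f_i)\in\fm$ for all $i$ and all $\beta\neq0$.
\end{thm}

\begin{proof}
Choose $X=X_{N,n}$ on which all the $\bar f_i$ are defined. Choose a prime
$\ell$, prime to $pN$, that splits completely in $K$, and a prime $\fl$ of $F$
above it. By (H1), $\widetilde X=\varprojlim_eX_{N\fl^e,n}$ is an irreducible
Galois covering of $X$ with group $\SL_2(O_\fl)=\SL_2(\Z_\ell)$. The group
$\SL_2(\Q_\ell)$ acts on it and on its ring of functions $B$.

Let $\Lambda=\Fb[[O_p]]$ be the ring of $t$-expansions modulo $\fm$. It is a
power series ring in $d$ variables. The map $B\to\Lambda$ is injective, by
irreducibility. Let $z_i\in\widetilde X(\Lambda)$ be the deformation with
coordinate $t^{u_i}$, and put
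\[
\cN=\Bigl\{(g_i)\in B^r:\ \sum_ig_i(z_i)=0\Bigr\}.
\]
Let $\mathcal S\subset\SL_2(\Q_\ell)^r$ be the stabilizer of $\cN$.

\smallskip\noindent
\emph{Step 1: $\mathcal S$ is open.}
Each $z_i$ embeds the function field of $X$ in $\Frac\Lambda$. Let $L$ be the
compositum of these $r$ subfields, and let $A_i$ be the abelian variety over $L$
given by the $i$-th embedding. The point $z_i$ lies over an $L$-point of $X$, so
\[\sigma z_i=z_i\rho_i(\sigma)\qquad(\sigma\in G_L),\]
where $\rho_i\colon G_L\to\SL_2(\Z_\ell)$ describes the Galois action on the
$\fl$-adic Tate module $V_i=V_\fl A_i$. Applying $\sigma$ to a relation shows
that $\mathcal S$ contains the image of $(\rho_1,\dots,\rho_r)$. Let
$\mathfrak g\subset\mathfrak{sl}_2(\Q_\ell)^r$ be the Lie algebra of this image.
We must show that $\mathfrak g$ is everything.

Each $\rho_i$ has open image, because $\widetilde X$ is irreducible and $L$ is
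finitely generated over the function field of $X$. So $\mathfrak g$ maps onto
each factor. It is enough to show that it maps onto each pair of factors.
Indeed, for each $j\neq i$ it then contains elements with arbitrary $i$-th
component and zero $j$-th component. Iterated brackets of such elements, one
for each $j$, lie in the $i$-th factor. They span it, since $\mathfrak{sl}_2$ is
perfect.

Suppose that $\mathfrak g$ does not map onto the pair $(i,j)$. By Goursat's
lemma its image is the graph of an automorphism of $\mathfrak{sl}_2(\Q_\ell)$,
and every such automorphism is conjugation by an element of $\GL_2(\Q_\ell)$.
Hence $V_i\simeq V_j$ over a finite extension $L_1$ of $L$. Both are absolutely
irreducible, so $\Hom_{G_{L_1}}(V_i,V_j)$ is a line.

Write $L_1=L_0\Fb$, where $L_0$ is a finitely generated field of definition for
$A_i$, $A_j$, their $O$-actions and their polarizations. Then $G_{L_0}$ acts on
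this line by a character $\epsilon$, so that $V_j\simeq V_i\otimes\epsilon$. By
the Weil pairing, $\det V_i$ and $\det V_j$ are both the cyclotomic character.
Thus $\epsilon^2=1$, and after a quadratic extension $V_i\simeq V_j$ as
$G_{L_0}$-modules. Taking $O$-linear elements in \eqref{E:Zarhin}, we find a
non-zero $O$-linear homomorphism $A_i\to A_j$ over a finite extension of
$\Frac\Lambda$.

The normalization $\Lambda_1$ of $\Lambda$ in this extension is a complete
noetherian normal local domain. The homomorphism extends over $\Lambda_1$
\cite[Ch.~I, Prop.~2.7]{FC}, and its reduction is non-zero, as one sees on Tate
modules. By \eqref{E:End} the reduction is an element $\alpha\in K^\times$. Now
(H4) gives $t^{u_i\alpha'}=t^{u_j\alpha''}$ in $\Lambda\subset\Lambda_1$. Hence
$u_j/u_i=\alpha^{1-c}$, contrary to the hypothesis.

\smallskip\noindent
\emph{Step 2: $\mathcal S=\SL_2(\Q_\ell)^r$.}
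Let $\alpha_0\in K$ generate a positive power of a prime above $\fl$, and put
$\alpha=(\alpha_0/\alpha_0^c)^e\in\SL_2(F)$. Away from $\fl$, the element
$\alpha_0/\alpha_0^c$ lies in a compact group. So for a suitable $e\geq1$, the
quasi-isogeny $\alpha$ of $A_0$ preserves the polarization, the embedding $j$,
and the level structure away from $\fl$. It changes the level structure at $\fl$
by an element $h\in\SL_2(\Q_\ell)$, which is diagonalizable with eigenvalues
outside $\Z_\ell^\times$.

By (H4), $\alpha$ lifts to a quasi-isogeny between the deformations with
coordinates $t$ and $t^{\alpha^{1-c}}$. Consequently there is
$u\in O_p^\times$, equal to $\alpha^{1-c}$ or its inverse, with
$(hg)(t)=g(t^u)$ for all $g\in B$. The automorphism $t\mapsto t^u$ commutes with
each $t\mapsto t^{u_i}$, so $(h,\dots,h)\in\mathcal S$.

The intersection of $\mathcal S$ with any one factor is thus an open subgroup
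normalized by $h$. Conjugation by the powers of $h$ shows that it contains both
root subgroups of the torus through $h$. These generate $\SL_2(\Q_\ell)$.

\smallskip\noindent
\emph{Step 3.}
We have $(\bar f_1,\dots,\bar f_r)\in\cN$. Apply $\gamma\in\SL_2(\Q_\ell)$ in the
$i$-th place only, and subtract the original relation. This gives
$(\gamma\bar f_i-\bar f_i)(t^{u_i})=0$, so $\gamma\bar f_i=\bar f_i$. For
$\gamma=\mx1b01$ we get
\[(\psi_\fl(\beta b)-1)\,a_\beta(f_i)\in\fm\qquad(b\in F_\fl).\]
If $\beta\neq0$, the first factor is a unit for some $b$.
\end{proof}

\subsection{}
We now pass from $\cG$ to $\Gamma^-$.

\begin{cor}\label{C:mu}
Let $\varpi\in\Zb$ be non-zero. Assume that all the forms $\varpi^{-1}f_a$ are
integral, and that one of them has non-zero reduction. Then
$\mu^-_{\chi,\Sg}=v_p(\varpi)$.
\end{cor}

\begin{proof}
By Proposition~\ref{P:measure}, the measure $\varpi^{-1}\pi_*\cM$ is integral,
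and we must show that it is non-zero modulo $\fm$. Choose $a_1$ and
$y_1\in F_+\cap O_p^\times$ such that $\varpi^{-1}a_{y_1}(f_{a_1})$ is a unit.
List the coset $a_1y_1\Delta$ as $a_1y_1,\dots,a_ry_r$, with $a_i$ prime to $p$
and $y_i\in O_p^\times$.

Suppose that $y_i/y_j=\alpha^{1-c}$ with $\alpha\in K^\times$. Dividing by the
principal idele $\alpha$, we see that $a_iy_i/a_jy_j$ lies in $J\cap\Delta$. So
$i=j$ by \eqref{E:J}. Thus the elements $u_i=y_i^{-1}$ satisfy the hypothesis of
Theorem~\ref{T:indep}.

For a compact open $V\subset U_1$, \eqref{E:J} also gives
\[\pi_*\cM\bigl(\pi(a_1y_1V)\bigr)=\sum_i m_{f_{a_i}}(y_iV).\]
By Lemma~\ref{L:twist}, this measure on $U_1\subset O_p$ has $t$-expansion
\[\sum_if_{a_i}^{\one_{y_iU_1}}(t^{u_i}).\]
After division by $\varpi$, the first of these forms has a unit coefficient at
$\beta=y_1\neq0$. By Theorem~\ref{T:indep}, the sum divided by $\varpi$ is
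non-zero modulo $\fm$.
\end{proof}

\section{Proof of Theorems A and B}\label{S:5}

\subsection{}
The root number enters through the following form of the epsilon dichotomy,
which \cite{Hs1} deduces from \cite{HKS}.

\begin{lm}\label{L:sign}
Let $\chi$ be self-dual, and let $g\in\GL_2(\A_f^{(p)})$. If $\cW_v(g_v)\neq0$
for all $v\nmid p$, then $\eta(\det g)=W(\chi^*)$.
\end{lm}

\begin{proof}
The formula $\psi'(m\vt+n)=\psi(m)$ defines a character of $\A_K/K$. For every
place $v$ put $\epsilon_v=\epsilon(\frac12,\chi_v^*,\psi'_v)$, so that
$W(\chi^*)=\prod_v\epsilon_v$. For a Schwartz function $\Phi$ on $K_v$ put
\[
\widehat\Phi(z)=\int_{K_v}\Phi(z_1)\psi'_v(z_1z^c)\,dz_1,\qquad
Z(\Phi)=\int_{K_v^\times}\Phi(z)\chi_v(z)\,d^\times z .
\]
Self-duality gives $\chi_v^*(z^c)=\chi^*_v(z)^{-1}$. Tate's local functional
equation \cite[\S3]{Ta} at $s=\frac12$ therefore reads
\begin{equation}\label{E:Tate}
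Z(\widehat\Phi)=\epsilon_vZ(\Phi).
\end{equation}
In coordinates, $\psi'_v(z_1z^c)=\psi_v(m_1n-n_1m)$. Fourier inversion gives
\begin{equation}\label{E:swap}
P\widehat\Phi(x,y)=P\Phi(y,x).
\end{equation}

If $v$ is split, then
$\epsilon_v=\epsilon(\frac12,\omega,\psi_1)\,
\epsilon(\frac12,\omega^{-1},\psi_1^{-1})=1$, where $\omega$ and $\psi_1$ are the
components of $\chi^*$ and $\psi'$ at one place above $v$. If $v=\sigma$ is
archimedean, then $\chi_v(z)=z$, since self-duality forces $k=1$. The function
$\Phi(z)=\bar z\exp(-\pi z\bar z/\operatorname{Im}\sigma(\vt))$ satisfies
$\widehat\Phi=\Phi$ and $Z(\Phi)\neq0$, so again $\epsilon_v=1$.

It remains to show that $\eta_v(\det g_v)=\epsilon_v$ when $v$ is finite and
non-split. By \eqref{E:A}, it suffices to show that $A_\beta\neq0$ implies
$\eta_v(\beta)=\epsilon_v$. Write $W_\beta(\Phi)=W_\beta(\phi_{\Phi,0},1)$. In
\eqref{E:God} we have $\chi_0=\eta$. Substituting $x\mapsto\beta/x$ there and
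using \eqref{E:swap}, we get
\[W_\beta(\widehat\Phi)=\eta_v(\beta)W_\beta(\Phi).\]
The integral of $\chi_v(a)\phi_{a\Phi,0}$ over the compact group
$K_v^\times/F_v^\times$ is the function $Z(\Phi)\chi_v^{-1}$. Hence
\[
Z(\Phi)A_\beta=\int_{K_v^\times/F_v^\times}\chi_v(a)W_\beta(a\Phi)\,da .
\]
Apply this to $\widehat\Phi$. We have
$a\widehat\Phi=|a|_{K_v}^{-1}\widehat{a^{-c}\Phi}$ and
$\chi_v(a)|a|_{K_v}^{-1}=\chi_v(a^{-c})$. The substitution $a\mapsto a^{-c}$
therefore gives
\[Z(\widehat\Phi)A_\beta=\eta_v(\beta)Z(\Phi)A_\beta .\]
Choose $\Phi$ with $Z(\Phi)\neq0$ and compare with \eqref{E:Tate}.
\end{proof}

\subsection{}
Call $g\in\GL_2(\A_f^{(p)})$ \emph{optimal} if $g_v$ attains the minimum of
Lemma~\ref{L:val} for every $v\nmid p$. By that lemma there is an optimal $g$
with $g_v=1$ for almost all $v$.

\begin{prop}\label{P:opt}
If some optimal $g$ satisfies $\eta(\det g)=1$, then
$\mu^-_{\chi,\Sg}=\sum_{v\mid\fC^-}\mu_p(\chi_v)$.
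\end{prop}

\begin{proof}
Let $\varpi=\prod_{v\nmid p}\cW_v(g_v)$. Its valuation is
$\sum_{v\mid\fC^-}\mu_p(\chi_v)$. By \eqref{E:q} and Lemma~\ref{L:val}, all the
forms $\varpi^{-1}f_a$ are integral.

Regard $\det g$ as an idele with component $1$ at $p$ and at infinity. By class
field theory, $\det g=\beta\,\Nm_{K/F}(b)$ with $\beta\in F^\times$ and
$b\in\A_K^\times$. The archimedean components show that $\beta\in F_+$. After
multiplying $b$ by an element of $K^\times$ and changing $\beta$ accordingly, we
may assume $b_p\in R_p^\times$. Then $\beta\in O_p^\times$.

Let $a$ be the finite prime-to-$p$ part of $b$. Then
$h=\diag(\beta,1)^{-1}ga^{-1}$ lies in $\SL_2(\A_f^{(p)})$, and \eqref{E:q} shows
that $\varpi^{-1}a_\beta(hf_a)$ is a unit. So $\varpi^{-1}hf_a$ has non-zero
reduction. By (H1), so does $\varpi^{-1}f_a$. Corollary~\ref{C:mu} applies.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:A}]
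Let $g$ be optimal. The minima in Lemma~\ref{L:val} are finite, so all the
$\cW_v(g_v)$ are non-zero. Lemma~\ref{L:sign} gives
$\eta(\det g)=W(\chi^*)=1$, and Proposition~\ref{P:opt} applies.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:B}]
Let $g$ be optimal, with $g_v=1$ for almost all $v$. By
Proposition~\ref{P:opt} we may assume $\eta(\det g)=-1$.

Suppose that $\chi_0(\varpi_v)\equiv-1\pmod\fm$ for almost all inert $v$. By
Chebotarev's theorem, the reduction of the $p$-adic avatar of $\chi_0$ then
agrees with $\eta$ on $G_F\smallsetminus G_K$. This set generates $G_F$, so
$\chi$ would be residually self-dual.

Hence there is an inert $v\nmid\fC$ with $g_v=1$, at which \eqref{E:unr} holds
and $1+\chi_0(\varpi_v)^{-1}$ is a unit. Replace $g_v$ by $\diag(\varpi_v,1)$.
The new $g$ is optimal and satisfies $\eta(\det g)=1$, so
Proposition~\ref{P:opt} applies.
\end{proof}

\begin{thebibliography}{BHKO}

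\bibitem[BHKO]{BHKO} A.~Burungale, W.~He, S.~Kobayashi and K.~Ota,
\emph{Hecke $L$-values, definite Shimura sets and mod $\ell$ non-vanishing},
arXiv:2408.13932.

\bibitem[BHTY]{BHTY} A.~Burungale, W.~He, Y.~Tian and X.~Ye,
\emph{Mod $\ell$ non-vanishing of self-dual Hecke $L$-values over CM fields and
applications}, arXiv:2508.19706.

\bibitem[DR]{DR} P.~Deligne and K.~Ribet, \emph{Values of abelian $L$-functions
at negative integers over totally real fields}, Invent. Math. \textbf{59}
(1980), 227--286.

\bibitem[ER]{ER} B.~Edixhoven and R.~Richard, \emph{A mod $p$ variant of the
Andr\'e--Oort conjecture}, arXiv:1807.03607.

\bibitem[FC]{FC} G.~Faltings and C.-L.~Chai, \emph{Degeneration of abelian
varieties}, Springer, 1990.

\bibitem[Fi]{Fi} T.~Finis, \emph{The $\mu$-invariant of anticyclotomic
$L$-functions of imaginary quadratic fields}, J. reine angew. Math.
\textbf{596} (2006), 131--152.

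\bibitem[HKS]{HKS} M.~Harris, S.~Kudla and W.~Sweet, \emph{Theta dichotomy for
unitary groups}, J. Amer. Math. Soc. \textbf{9} (1996), 941--1004.

\bibitem[He]{He} W.~He, \emph{Stability of $p$-adic valuations of Hecke
$L$-values}, arXiv:2308.15051.

\bibitem[Hi1]{Hi1} H.~Hida, \emph{$p$-adic automorphic forms on Shimura
varieties}, Springer, 2004.

\bibitem[Hi2]{Hi2} H.~Hida, \emph{The Iwasawa $\mu$-invariant of $p$-adic Hecke
$L$-functions}, Ann. of Math. \textbf{172} (2010), 41--137.

\bibitem[HT]{HT} H.~Hida and J.~Tilouine, \emph{Anti-cyclotomic Katz $p$-adic
$L$-functions and congruence modules}, Ann. Sci. \'Ecole Norm. Sup.
\textbf{26} (1993), 189--259.

\bibitem[Hs1]{Hs1} M.-L.~Hsieh, \emph{On the $\mu$-invariant of anticyclotomic
$p$-adic $L$-functions for CM fields}, J. reine angew. Math. \textbf{688}
(2014), 67--100; arXiv:1112.1574.

\bibitem[Hs2]{Hs2} M.-L.~Hsieh, \emph{On the non-vanishing of Hecke $L$-values
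modulo $p$}, Amer. J. Math. \textbf{134} (2012), 1503--1539.

\bibitem[Ji]{Ji} R.~Jiang, \emph{$p$-adic monodromy and mod $p$ unlikely
intersections, I, II}, arXiv:2308.06854, arXiv:2512.00687.

\bibitem[Ka1]{Ka1} N.~Katz, \emph{$p$-adic $L$-functions for CM fields},
Invent. Math. \textbf{49} (1978), 199--297.

\bibitem[Ka2]{Ka2} N.~Katz, \emph{Serre--Tate local moduli}, in: Surfaces
alg\'ebriques, Lecture Notes in Math. \textbf{868}, Springer, 1981, 138--202.

\bibitem[MB]{MB} L.~Moret-Bailly, \emph{Pinceaux de vari\'et\'es
ab\'eliennes}, Ast\'erisque \textbf{129} (1985).

\bibitem[Ra]{Ra} M.~Rapoport, \emph{Compactifications de l'espace de modules de
Hilbert--Blumenthal}, Compositio Math. \textbf{36} (1978), 255--335.

\bibitem[Ri]{Ri} K.~Ribet, \emph{Galois action on division points of abelian
varieties with real multiplications}, Amer. J. Math. \textbf{98} (1976),
751--804.

\bibitem[Si]{Si} W.~Sinnott, \emph{On the $\mu$-invariant of the
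$\Gamma$-transform of a rational function}, Invent. Math. \textbf{75} (1984),
273--282.

\bibitem[Ta]{Ta} J.~Tate, \emph{Number theoretic background}, Proc. Sympos.
Pure Math. \textbf{33}, Part 2, Amer. Math. Soc., 1979, 3--26.

\bibitem[Za]{Za} Yu.~G.~Zarhin, \emph{Abelian varieties over fields of finite
characteristic}, arXiv:1301.5594.

\end{thebibliography}
\end{document}
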